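\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\medskip\noindent\underline{\textsc{Step #1}}:}

\title{\bf Volume-order fluctuations for geometric functionals\\ of determinantal processes and Gaussian zeros}
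\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Ginibre process and for the zeros of the Gaussian entire function, the variance of the number of points in a large window grows more slowly than the volume. We determine which geometric functionals share this property. Among all functionals that are additive over distant clusters and bounded on configurations of each fixed size, only the multiples of the number of points do. Every other one has variance at least proportional to the volume. The same dichotomy holds for every determinantal process with a translation-invariant Hermitian kernel, in every dimension and with no decay assumption. The lower bound also applies to the lengths of the minimal spanning tree and of nearest neighbour graphs. For determinantal input we deduce non-degenerate central limit theorems, in particular for the Betti numbers of the Boolean model at every radius. The proofs combine a first moment bound for a fermionic spectral sample with an uncertainty relation and, for Gaussian zeros, use an integration by parts that moves only three zeros at a time.
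\end{abstract}

\noindent{\bf AMS 2020 Classification:} 60D05, 60G55, 60F05, 60H07.

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\eta$ be a stationary simple point process on $\R^d$ and let $W_L:=[0,L)^d$. A {\bf functional} is a real, measurable and translation-invariant function $H$ of finite subsets of $\R^d$. We ask when $\Var H(\eta\cap W_L)$ is at least of order $L^d$.

For Poisson input there is a classical method \cite{AB,PY}. One finds many small regions in which $H$ can be changed, conditions on everything else, and uses the independence of these regions. See \cite{LPS} for general Poisson criteria and \cite{XY} for Gibbs input.

The method does not apply to the {\bf Ginibre process}, or to the zeros of the {\bf Gaussian entire function} (GEF)
\begin{equation}\label{e:gef}
F(z)=\sum_{k\ge0}\xi_k\frac{z^k}{\sqrt{k!}},
\end{equation}
where the $\xi_k$ are independent standard complex Gaussians. Both processes are {\bf hyperuniform}: the number of points in $W_L$ has variance $o(L^2)$ (see \cite{FoHo,GP}). Ghosh and Peres \cite{GP} showed that the configuration outside a disc determines the number of points inside and, for the GEF, their sum, while leaving the points otherwise free to move. However, distinct regions are not conditionally independent. Their contributions to $H$ could therefore cancel, as their contributions to the number of points do.

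This leaves a gap in the limit theory of B{\l}aszczyszyn, Yogeshwaran and Yukich \cite{BYY}. For rapidly stabilizing functionals of processes with fast decay of correlations, they prove that $L^{-d}\Var H(\eta\cap W_L)$ has a limit $\sigma^2\ge0$. The positivity of $\sigma^2$ is left open, and a lower bound on the variance is a hypothesis of their central limit theorem. Krishnapur and Yogeshwaran \cite{KY} give general lower bounds of surface order. For sums over pairs of points, Frommer and Hanke \cite{FH} recently obtained volume order in generic cases, for certain classes of processes. We know of no earlier criterion for general functionals of either process.

We settle the question for all cluster-additive functionals (Theorem \ref{t:dich}), and give a sufficient condition that covers the usual functionals of unbounded range (Theorem \ref{t:lower}). Besides the zeros of \eqref{e:gef}, we treat the following determinantal processes.

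\begin{definition}\label{d:kernel}
A continuous Hermitian kernel $K$ on $\R^d$, with $0\le K\le I$ as an operator, is {\bf admissible} if:
\begin{enumerate}[(i)]
\item for every $a\in\R^d$ there is a real measurable $\theta_a$ such that
$$K(x+a,y+a)=e^{i\theta_a(x)}K(x,y)e^{-i\theta_a(y)};$$
\item $\det[K(x_i,x_j)]>0$ for distinct $x_1,\dots,x_n$, and the restriction $K_B$ of $K$ to any ball $B$ has norm less than one.
\end{enumerate}
The determinantal process with kernel $K$ is then also called admissible. It is stationary, with intensity $\rho:=K(0,0)$.
\end{definition}

\begin{remark}
\begin{enumerate}[(i)]
\item Every non-zero translation-invariant Hermitian kernel is admissible. Such a kernel has the form $K(x,y)=\int \mu(\xi)e^{2\pi i\xi\cdot(x-y)}\dd\xi$, with $\mu$ integrable and $0\le\mu\le1$. A non-trivial exponential sum vanishes only on a null set, so the determinants are positive. If the compact operator $K_B$ had eigenvalue one, the Fourier transform of an eigenfunction would be analytic and vanish a.e.\ on $\{\mu<1\}$, which is impossible.
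\item The Ginibre kernel $\pi^{-1}e^{z\bar w-|z|^2/2-|w|^2/2}$ is admissible, with $\theta_a(z)=\operatorname{Im}(z\bar a)$. Indeed, distinct exponentials are linearly independent, and no non-zero function in the range of this projection has bounded support.
\end{enumerate}
\end{remark}

\subsection{Main results}

Call $H$ {\bf cluster-additive} if $H(\emptyset)=0$, if $H$ is bounded on $n$-point sets for each $n$, and if for some $r>0$
\begin{equation}\label{e:add}
H(Y\cup Y')=H(Y)+H(Y')\quad\text{whenever }\operatorname{dist}(Y,Y')>r.
\end{equation}
One family of examples consists of the {\bf finite-range statistics}
\begin{equation}\label{e:score}
H(Y)=\sum_{x\in Y}s\big((Y-x)\cap \overline{B(0,r)}\big),\qquad |s(Y)|\le C^{|Y|},
\end{equation}
such as subgraph counts of the geometric graph or the covered volume. Here $B(x,r)$ is the open ball. Another consists of the Betti numbers $\beta_k^{r}(Y)$ of $\bigcup_{x\in Y}\overline{B(x,r)}$.

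\begin{theorem}\label{t:dich}
Let $\eta$ be an admissible determinantal process or the zero set of the GEF, and let $H$ be cluster-additive. Then either $H(Y)=H(\{0\})\,|Y|$ for Lebesgue-almost every $Y$ of each cardinality, or
\begin{equation}\label{e:vol}
\liminf_{L\to\infty}L^{-d}\,\Var H(\eta\cap W_L)>0.
\end{equation}
\end{theorem}

Variances are allowed to be infinite. Theorem \ref{t:dich} follows from a criterion that requires no additivity.

\begin{definition}\label{d:pattern}
A {\bf pattern} consists of two balls $D=B(0,r_0)$ and $B=B(0,R)$ with $r_0<R$, an open symmetric set $\cY$ of $m$-tuples of distinct points of $B\setminus\overline D$, and a bounded Borel function $\varphi$ on $D\times\cY$, symmetric in the tuple. We identify tuples with sets. A functional $H$ {\bf carries} the pattern if
$$H(\{x\}\cup Y\cup Y')-H(\{x'\}\cup Y\cup Y')=\varphi(x,Y)-\varphi(x',Y)$$
for all $x,x'\in D$, $Y\in\cY$ and finite $Y'\subset B^c$. The pattern is {\bf flexible} (resp.\ {\bf curved}) if, for a set of $Y$ of positive measure, $\varphi(\cdot,Y)$ is not a.e.\ equal to a constant (resp.\ to an affine function).
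\end{definition}

\begin{theorem}\label{t:lower}
The bound \eqref{e:vol} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\eta$ is an admissible determinantal process and $H$ carries a flexible pattern;
\item $\eta$ is the zero set of the GEF and $H$ carries a curved pattern.
\end{enumerate}
\end{theorem}

In the determinantal case, the inequality behind Theorem \ref{t:lower} also yields variance asymptotics and normality. Let $\mathbb P_0$ be the Palm distribution of $\eta$, under which $0\in\eta$. For a half-open axis-parallel cube $W\ni0$, put
$$\Delta(W):=H(\eta\cap W)-H\big((\eta\cap W)\setminus\{0\}\big).$$
In the spirit of \cite{PY}, we call $H$ {\bf weakly stabilizing} if the family $\Delta(W)$ is bounded in $L^2(\mathbb P_0)$ and converges in $L^2(\mathbb P_0)$ as $\operatorname{dist}(0,\partial W)\to\infty$.

\begin{theorem}\label{t:clt}
Let $\eta$ be an admissible determinantal process and let $H$ be weakly stabilizing. Then $L^{-d}\Var H(\eta\cap W_L)\to\sigma^2<\infty$, and
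$$L^{-d/2}\big(H(\eta\cap W_L)-\E H(\eta\cap W_L)\big)\longrightarrow N(0,\sigma^2)\quad\text{in distribution}.$$
If $H$ carries a flexible pattern, then $\sigma^2>0$.
\end{theorem}

\begin{cor}\label{c:ex}
Let $\eta$ be an admissible determinantal process or the zero set of the GEF. Then \eqref{e:vol} holds for:
\begin{enumerate}[(a)]
\item every statistic \eqref{e:score} that is not a.e.\ a multiple of $|Y|$;
\item $\beta_k^r$, for all $r>0$ and $0\le k\le d-1$;
\item the total edge length of the $k$-nearest neighbour graph, $k\ge1$;
\item the length of the minimal spanning tree, if $d\ge2$.
\end{enumerate}
For determinantal $\eta$, the functionals in (a) and (b) satisfy the conclusion of Theorem \ref{t:clt} with $\sigma^2>0$.
\end{cor}

\begin{remark}
For Gaussian zeros we prove the lower bound only. It supplies the variance hypothesis in the central limit theorem of \cite{BYY}, whose other assumptions must still be checked. Outside the cluster-additive class, we do not claim that the condition of Theorem \ref{t:lower} is necessary.
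\end{remark}

Section \ref{s:lower} is devoted to Theorem \ref{t:lower}. The remaining statements are deduced in Section \ref{s:appl}.

\section{Lower bounds for conditional variances}\label{s:lower}

\subsection{Reduction to sums over patterns}

Fix a pattern and a finite set $\cA\subset\R^d$ such that the balls $a+B$, $a\in\cA$, are disjoint. Call $a\in\cA$ {\bf active} if
$$(\eta-a)\cap B=\{x_a\}\cup Y_a\quad\text{for some }x_a\in D,\ Y_a\in\cY.$$
Set $\Phi_a:=\varphi(x_a,Y_a)$ if $a$ is active and $\Phi_a:=0$ otherwise, and let $S:=\sum_{a\in\cA}\Phi_a$. Let $\eta^\circ$ be obtained from $\eta$ by moving $a+x_a$ to $a$ for every active $a$. Note that $\eta^\circ$ determines the active sites and the sets $Y_a$.

\begin{prop}\label{p:dpp}
Let $\eta$ be an admissible determinantal process and let the pattern be flexible. There is $c>0$, independent of $\cA$, such that $\E\Var(S\mid\eta^\circ)\ge c|\cA|$.
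\end{prop}

\begin{prop}\label{p:gef}
Let $\eta$ be the zero set of the GEF and let the pattern be curved. The same bound holds for all sets $\cA=\{b-2R,\,b,\,b+2R:b\in\mathcal B\}$, where $\mathcal B\subset\C$ is finite and the discs $B(b,3R)$, $b\in\mathcal B$, are disjoint.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:lower}]
For large $L$, choose $\cA$ as in the relevant proposition, with $|\cA|\ge c'L^d$ and $a+B\subset W_L$ for all $a\in\cA$. Moving the points one at a time gives
$$H(\eta\cap W_L)=S+H(\eta^\circ\cap W_L)-\sum_{a\text{ active}}\varphi(0,Y_a).$$
The last two terms are functions of $\eta^\circ$. Hence $\Var H(\eta\cap W_L)\ge\E\Var(S\mid\eta^\circ)\ge cc'L^d$.
\end{proof}

We prove both propositions in the equivalent form
\begin{equation}\label{e:goal}
\E(S-U)^2\ge c|\cA|\quad\text{for all $U$ in a dense subset of }L^2(\sigma(\eta^\circ)).
\end{equation}

\subsection{Preliminaries on determinantal processes}\label{ss:prelim}

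Let $E$ be a bounded Borel subset of $\R^d$, possibly with finitely many atoms of mass one adjoined. The {\bf fermionic Fock space} over $E$ is the direct sum of the spaces of antisymmetric functions in $L^2(E^N)$, $N\ge0$. Inner products are antilinear in the first argument. For $f\in L^2(E)$, the annihilation operator acts on an $N$-particle vector by
$$(c(f)\psi)(\mathbf z)=\sqrt N\int_E\overline{f(y)}\,\psi(y,\mathbf z)\dd y.$$
It has norm $\|f\|$. Together with its adjoint $c^*(f)$, it satisfies the anticommutation relations $\{c(f),c(g)\}=0$ and $\{c(f),c^*(g)\}=\langle f,g\rangle$. Functions of finite configurations act by multiplication. If $N_Q$ is the number of points in $Q\subset E$ and $(f_k)$ is an orthonormal basis of $L^2(Q)$, then
\begin{equation}\label{e:number}
\sum_k\|c(f_k)\psi\|^2=\langle\psi,N_Q\psi\rangle.
\end{equation}

Given orthonormal functions $(e_k)$ and an index set $I$ of size $N$, the {\bf Slater determinant} is $\psi_I(\bx)=(N!)^{-1/2}\det[e_k(x_i)]_{k\in I,\,i\le N}$. Let $P_I$ be the kernel of the projection onto the span of $(e_k)_{k\in I}$. For a kernel $P$ and two $n$-tuples, write $P(\by;\bx):=\det[P(y_i,x_j)]$. Expanding the determinants gives, for $n\le N$,
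\begin{equation}\label{e:rdm}
\frac{N!}{(N-n)!}\int_{E^{N-n}}\psi_I(\by,\mathbf z)\overline{\psi_I(\bx,\mathbf z)}\dd\mathbf z=P_I(\by;\bx).
\end{equation}
The right-hand side vanishes for $n>N$. In particular, $|\psi_I|^2$ is the density of the determinantal process with kernel $P_I$.

Now let $K$ be admissible and let $\Lambda$ be a compact cube. By Mercer's theorem, $K(x,y)=\sum_k\lambda_ke_k(x)\overline{e_k(y)}$ on $\Lambda^2$, with $0<\lambda_k\le1$ and $\sum_k\lambda_k<\infty$. Let the random set $I$ contain each $k$ independently with probability $\lambda_k$. By \cite[Theorem 7]{HKPV}, one obtains $\eta\cap\Lambda$ by first sampling $I$ and then sampling from $|\psi_I|^2$. Moreover, for all $n$-tuples in $\Lambda$,
\begin{equation}\label{e:avg}
\E P_I(\by;\bx)=K(\by;\bx),\qquad \E|P_I(\by;\bx)|\le\rho^n.
\end{equation}
The identity is the Cauchy--Binet formula. The bound follows from $|P_I(\by;\bx)|^2\le P_I(\by;\by)P_I(\bx;\bx)$ and Hadamard's inequality $K(\bx;\bx)\le\rho^n$.

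\subsection{A fermionic spectral sample}

The squared coefficients of a vector in a basis of Slater determinants define a measure on finite sets of indices. The next lemma computes the mean number of indices outside a reference set. It is a fermionic version of the formula for the mean size of the spectral sample, see \cite{GPS} for the discrete cube and \cite{BPY} for Poisson functionals. Commutators take the place of difference operators.

\begin{lemma}\label{l:spec}
Let $\psi$ be a Slater determinant and let $A$ be a bounded operator preserving the number of particles. For every orthonormal basis $(f_k)$ of $L^2(E)$,
$$\|A\psi-\langle\psi,A\psi\rangle\psi\|^2\le\sum_k\|[c(f_k),A]\psi\|^2.$$
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(e_k)$ such that $\psi=\psi_{[N]}$, where $[N]=\{1,\dots,N\}$, and expand $A\psi=\sum_{|I|=N}\alpha_I\psi_I$. Every $I\ne[N]$ of size $N$ has an element larger than $N$. The left-hand side is therefore
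$$\sum_{I\neq[N]}|\alpha_I|^2\le\sum_I|\alpha_I|^2\,|I\setminus[N]|=\sum_{k>N}\|c(e_k)A\psi\|^2=\sum_{k>N}\|[c(e_k),A]\psi\|^2,$$
where we used that $c(e_k)\psi=0$ for $k>N$. Extend the last sum to all $k$. It becomes the squared Hilbert--Schmidt norm of the antilinear map $f\mapsto[c(f),A]\psi$, which does not depend on the basis.
\end{proof}

Since the basis can be adapted to a partition of space, the following bound needs no decay of correlations.

\begin{lemma}\label{l:local}
Let $B_1,\dots,B_n\subset E$ be disjoint. Let $A_j=c^*(u_j)\,G_j\,c(v_j)$, where $u_j,v_j\in L^2(B_j)$ have norm at most one, and $G_j$ is a function of the configuration in $B_j$ with $|G_j|\le1$. Then, for $A=\sum_jA_j$ and every Slater determinant $\psi$,
$$\|A\psi-\langle\psi,A\psi\rangle\psi\|^2\le4\sum_j\langle\psi,N_{B_j}\psi\rangle.$$
The same bound holds for $A^*$.
\end{lemma}

\begin{proof}
If $f$ vanishes on $B_j$, then $c(f)$ commutes with $G_j$ and anticommutes with $c^*(u_j)$ and $c(v_j)$. Hence it commutes with $A_j$. Apply Lemma \ref{l:spec} with a union of bases of the spaces $L^2(B_j)$ and of their orthogonal complement. The complement contributes nothing. By \eqref{e:number} and $\|A_j\|\le1$, the basis of $L^2(B_j)$ contributes
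$$\sum_f\|[c(f),A_j]\psi\|^2\le2\langle A_j\psi,N_{B_j}A_j\psi\rangle+2\langle\psi,N_{B_j}\psi\rangle.$$
As $A_j$ commutes with $N_{B_j}$, this is at most $4\langle\psi,N_{B_j}\psi\rangle$. Finally, $A^*$ has the same form as $A$.
\end{proof}

Applied to multiplication operators, Lemma \ref{l:spec} gives a Poincar\'e inequality, which is needed only in Section \ref{ss:clt}. For projections on a finite set, it is a form of the spectral gap bound for the down-up walk \cite{ALOV}.

\begin{lemma}\label{l:poinc}
Let $\eta$ be an admissible determinantal process and let $T$ be a real measurable function of its restriction to a bounded set. Then
$$\Var T(\eta)\le\E\sum_{x\in\eta}\big(T(\eta)-T(\eta\setminus\{x\})\big)^2.$$
\end{lemma}

\begin{proof}
Let $T$ be bounded and depend only on the points in a compact cube $\Lambda$. For an $N$-particle Slater determinant $\psi$, Parseval's identity gives
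$$\sum_k\|[c(f_k),T]\psi\|^2=N\int|T(y,\mathbf z)-T(\mathbf z)|^2|\psi(y,\mathbf z)|^2\dd y\dd\mathbf z.$$
By Lemma \ref{l:spec}, the inequality thus holds for projection kernels of finite rank. Apply it on $E=\Lambda\sqcup[N]$ to the projection onto the orthonormal vectors $\sqrt{\lambda_k}\,e_k\oplus\sqrt{1-\lambda_k}\,\mathbf 1_{\{k\}}$, $k\le N$. The points in $\Lambda$ form the determinantal process with kernel $\sum_{k\le N}\lambda_ke_k\otimes\overline{e_k}$, which therefore satisfies the inequality.

This process corresponds to the index set $I\cap[N]$. It can be coupled to equal $\eta\cap\Lambda$ on $\{I\subset[N]\}$, and it has at most $|I|$ points. We may thus let $N\to\infty$. For unbounded $T$, truncate at $\pm M$, which does not increase the right-hand side, and apply Fatou's lemma to the difference of two independent copies.
\end{proof}

\subsection{Determinantal processes --- proof of Proposition \ref{p:dpp}}

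We construct an operator $A$ as in Lemma \ref{l:local} whose commutator with $S-U$ has mean of order $|\cA|$, whatever $U$ is. The uncertainty relation then forces $S-U$ to fluctuate. For this use of the uncertainty relation in many-body physics, see \cite{PS}.

\step{1} {\it Choice of the operator.} For $(m+1)$-tuples in $B$, consider the Fredholm minor
$$J(\by;\bx):=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{B^k}K(\by,\mathbf w;\bx,\mathbf w)\dd\mathbf w.$$
By \eqref{e:avg} the series converges uniformly, so $J$ is continuous. Its diagonal is the Janossy density of $\eta\cap B$, given by Macchi's formula \cite{Ma}:
$$J(\bx;\bx)=\det(\mathrm{Id}-K_B)\,\det[\mathcal L(x_i,x_j)],\qquad \mathcal L=\sum_{p\ge1}K_B^p.$$
The kernel $\mathcal L-K$ is positive semidefinite on $B$. Definition \ref{d:kernel}(ii) therefore shows that $J(\bx;\bx)>0$ at every tuple of distinct points. Define
$$\Theta(x,y,Y):=\big(\varphi(y,Y)-\varphi(x,Y)\big)\,J(y,Y;x,Y),\qquad x,y\in D,\ Y\in\cY.$$

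Suppose that $\Theta=0$ a.e. For each $Y$, the factor $J(y,Y;x,Y)$ is non-zero in a neighbourhood of the diagonal of $D\times D$. Hence, for a.e.\ $Y$, the function $\varphi(\cdot,Y)$ is a.e.\ constant near each point of $D$. Since $D$ is connected, this contradicts flexibility.

Thus $\Theta$ is bounded, symmetric in $Y$ and not a.e.\ zero. Consequently there are unit vectors $u,v\in L^2(D)$ and a symmetric function $g$ on $\cY$, with $|g|\le1$, such that
$$\kappa:=\frac1{m!}\int u(x)\overline{v(y)}\,g(Y)\,\Theta(x,y,Y)\dd x\dd y\dd Y\ne0.$$
For $a\in\cA$, set $u_a(x+a)=e^{i\theta_a(x)}u(x)$ and $v_a(y+a)=e^{i\theta_a(y)}v(y)$. For a configuration $\mathbf z$, let $G_a(\mathbf z)=g((\mathbf z-a)\cap B)$ if $(\mathbf z-a)\cap B\in\cY$, and $G_a(\mathbf z)=0$ otherwise. Put
$$A_a:=c^*(u_a)\,G_a\,c(v_a),\qquad A:=\sum_{a\in\cA}A_a.$$

\step{2} {\it The commutator.} Let $\Lambda$ be a compact cube containing all the balls $a+B$, and let $U$ be a bounded real function of $\eta^\circ\cap\Lambda$. As $\Lambda$ varies, such functions are dense in $L^2(\sigma(\eta^\circ))$. Regard $T:=S-U$ as a bounded function of finite configurations in $\Lambda$. With the random set $I$ of Section \ref{ss:prelim}, we claim that
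\begin{equation}\label{e:comm}
\E\langle\psi_I,[A_a,T]\psi_I\rangle=\kappa\qquad\text{for every }a\in\cA.
\end{equation}
Suppose first that $a=0$. With $N=|I|$, the definition of $c(\cdot)$ gives
\begin{multline*}
\langle\psi_I,[A_0,T]\psi_I\rangle\\
=N\int u(x)\overline{v(y)}\,G_0(\mathbf z)\big(T(y,\mathbf z)-T(x,\mathbf z)\big)\psi_I(y,\mathbf z)\overline{\psi_I(x,\mathbf z)}\dd x\dd y\dd\mathbf z.
\end{multline*}
Where the integrand is non-zero, we have $x,y\in D$ and $Y:=\mathbf z\cap B\in\cY$. Replacing $x$ by $y$ then changes neither $U$ nor any $\Phi_{a'}$ with $a'\ne0$. So the difference of the values of $T$ is $\varphi(y,Y)-\varphi(x,Y)$.

There are $\binom{N-1}{m}$ choices for the coordinates of $\mathbf z$ that lie in $B$. Integrate the others over $\Lambda\setminus B$, by expanding $\prod_i(1-\mathbf 1_B(z_i))$ and using \eqref{e:rdm}. The result is the integral defining $\kappa$, with $P_I$ in place of $K$ in the definition of $J$. Taking expectations, as permitted by \eqref{e:avg}, proves \eqref{e:comm} for $a=0$. For general $a$, translation multiplies $J(y,Y;x,Y)$ by $e^{i\theta_a(y)-i\theta_a(x)}$, and the phases of $u_a$ and $v_a$ cancel this factor.

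\step{3} {\it Conclusion.} Let $\tilde A:=A-\langle\psi_I,A\psi_I\rangle$ and $\nu_I:=\sum_a\langle\psi_I,N_{a+B}\psi_I\rangle$. By Lemma \ref{l:local},
$$|\langle\psi_I,[A,T]\psi_I\rangle|=|\langle\tilde A^*\psi_I,T\psi_I\rangle-\langle T\psi_I,\tilde A\psi_I\rangle|\le4\sqrt{\nu_I}\,\|T\psi_I\|.$$
We have $\E\nu_I=\rho|B||\cA|$ and $\E\|T\psi_I\|^2=\E(S-U)^2$. By \eqref{e:comm} and the Cauchy--Schwarz inequality,
$$\E(S-U)^2\ge\frac{|\kappa|^2}{16\rho|B|}\,|\cA|,$$
which is \eqref{e:goal}. \qed

\subsection{Gaussian zeros --- proof of Proposition \ref{p:gef}}

Here we use a bound of Cram\'er--Rao type. If $F=PG$ with $P$ a monic cubic, then the perturbation $F+tG=(P+t)G$ moves three zeros and fixes all the others. It preserves their sum, as the rigidity theorem of \cite{GP} requires.

The Cameron--Martin space $\cH$ of \eqref{e:gef} is the real Hilbert space of entire functions with
$$\|e\|^2=\frac2\pi\int_\C|e(\zeta)|^2e^{-|\zeta|^2}\dd\zeta<\infty.$$
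Its elements satisfy $|e(\zeta)|\le\|e\|\exp(|\zeta|^2/2)$. The maps $\tau_bF(\zeta)=F(\zeta+b)\exp(-\zeta\bar b-|b|^2/2)$ are isometries of $\cH$ and preserve the law of $F$. Let $\nabla$ be the Malliavin derivative and $\delta$ its adjoint. For $h\in\mathbb D^{1,2}(\cH)$ and $\Psi\in\mathbb D^{1,2}$ one has \cite[Section 1.3]{Nu}
\begin{equation}\label{e:mall}
\E[\Psi\delta(h)]=\E\langle\nabla\Psi,h\rangle,\qquad\E\delta(h)^2\le\E\|h\|^2+\E\|\nabla h\|_{\rm HS}^2.
\end{equation}
If $\Psi$ and $\nabla\Psi$ are bounded, then also $\delta(\Psi h)=\Psi\delta(h)-\langle\nabla\Psi,h\rangle$.

\step{1} {\it A direction in which the pattern varies.} Let $(a_1,a_2,a_3)=(-2R,0,2R)$ and $M=3(m+1)$. Let $\mathcal U\subset\C^M$ be the open set of all $Z=(z_i,Y_i)_{i\le3}$ with $z_i\in a_i+D$ and $Y_i\in a_i+\cY$. On $\mathcal U$, set
$$\Phi(Z):=\sum_{i=1}^3\varphi(z_i-a_i,Y_i-a_i),\qquad P(\zeta):=\prod_{i=1}^3(\zeta-z_i).$$
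For $t\in\C$, let $V_t$ be the real vector field that moves $z_i$ with velocity $-t/P'(z_i)$ and fixes the $Y_i$. We claim that $V_t\Phi\ne0$ as a distribution, for some $t$.

Otherwise $\sum_i\partial_{z_i}\Phi/P'(z_i)=0$, where $\partial_z$ is the Wirtinger derivative. Clearing denominators,
\begin{equation}\label{e:three}
(z_2-z_3)\,\partial_{z_1}\Phi+(z_3-z_1)\,\partial_{z_2}\Phi+(z_1-z_2)\,\partial_{z_3}\Phi=0.
\end{equation}
Let $q$ be a test function on $\cY$ with integral one, and put $\varphi_q(x)=\int\varphi(x,Y)q(Y)\dd Y$. Test \eqref{e:three} against $q(Y_i-a_i)$ in each $Y_i$, and against copies of one radial mollifier in $z_1,z_2,z_3$, centred at $a_1+x$, $a_2+x'$, $a_3+x'$. Writing $\gamma$ for the mollification of $\partial_z\varphi_q$, we obtain
$$(a_2-a_3)\big(\gamma(x)-\gamma(x')\big)=0.$$
Hence the real function $\varphi_q$ has constant gradient on $D$, for every $q$. Testing against a countable dense set of functions orthogonal to the affine ones, we find that $\varphi(\cdot,Y)$ is a.e.\ affine for a.e.\ $Y$. This contradicts the assumption that the pattern is curved.

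Fix such a $t$, write $V=V_t$, and fix $Z_0\in\mathcal U$ in the support of $V\Phi$.

\step{2} {\it Lifting $V$ to the Gaussian space.} Let $\mathfrak B$ be the Hilbert space of square-integrable holomorphic functions on $B(0,5R)$. Let $F_0$ be the monic polynomial whose zeros are the coordinates of $Z_0$. Fix a small polydisc $\Pi\subset\mathcal U$ about $Z_0$, with disjoint factors. By Rouch\'e's theorem and the implicit function theorem, there is a ball $\cO\subset\mathfrak B$ about $F_0$ with the following properties. Each $F\in\cO$ has exactly $M$ zeros in $\overline{B(0,4R)}$, they form a point $Z(F)\in\Pi$, and $F\mapsto Z(F)$ is smooth with bounded derivative.

Choose smooth radial bump functions $\chi,\tilde\chi\ge0$ about $F_0$, supported in $\cO$, with $\chi(F_0)=1$ and $\tilde\chi=1$ near the support of $\chi$. By the weighted Kac--Rice formula \cite[Ch.\ 6]{AW},
\begin{equation}\label{e:kr}
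\E[\chi(F)f(Z(F))]=\int_\Pi f(Z)j(Z)\dd Z
\end{equation}
for $f\in C_c(\Pi)$, where
$$j(Z)=p(Z)\,\E\Big[\chi(F^Z)\prod_{k=1}^M|(F^Z)'(Z_k)|^2\Big].$$
Here $p(Z)>0$ is the density at the origin of $(F(Z_k))_{k\le M}$, and
$$F^Z(\zeta)=F(\zeta)-\sum_{k,l}\exp(\zeta\overline{Z_k})\,(\Gamma^{-1})_{kl}F(Z_l),\qquad\Gamma_{kl}=\exp(Z_k\overline{Z_l}),$$
has the law of $F$ conditioned to vanish at $Z$.

The linear map $F\mapsto F^Z$ on $\mathfrak B$ depends smoothly on $Z$. Differentiation under the expectation thus shows that $j$ is smooth. Moreover $j(Z_0)>0$: the integrand is continuous in $F$, non-negative, and positive at $F_0$, which lies in $\cH$ and hence in the support of the law of $F$.

By the choice of $Z_0$, there is a real test function $\omega$, supported in $\{j>0\}$, such that
$$\kappa:=-\int\Phi\operatorname{div}(\omega V)\dd Z\ne0.$$
On $\{F\in\cO\}$, form $P$ from $Z=Z(F)$ and define
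$$G:=F/P,\qquad w:=\chi(F)\,\omega(Z)/j(Z),\qquad h:=t\,w\,G.$$
Elsewhere set $w=0$ and $h=0$. Then $w$ is a smooth function on $\mathfrak B$, bounded and with bounded derivative, and $h$ is a random entire function.

\step{3} {\it Size of the divergence.} For $|\zeta|\ge4R$ we have $|\zeta-z_i|\ge|\zeta|/4$. The derivative of $h$ in a direction $e\in\cH$ is
$$\nabla_eh(\zeta)=\frac t{P(\zeta)}\Big(F(\zeta)\nabla_ew+w\,e(\zeta)+wF(\zeta)\sum_{i=1}^3\frac{\nabla_ez_i}{\zeta-z_i}\Big).$$
Therefore, for $\|e\|\le1$ and $|\zeta|\ge4R$,
$$|h(\zeta)|+|\nabla_eh(\zeta)|\le C|\zeta|^{-3}\big(|F(\zeta)|+\exp(|\zeta|^2/2)\big)\mathbf 1_{\{F\in\cO\}}.$$
Functions in $\cO$ are uniformly bounded on the circle $|\zeta|=4R$. By the maximum principle, the left-hand side is bounded by a constant inside this circle. The real-linear map $e\mapsto\nabla_eh(\zeta)$ has rank at most two, and $\E|F(\zeta)|^2=\exp(|\zeta|^2)$. Hence, for all $\zeta$,
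\begin{equation}\label{e:decay}
\exp(-|\zeta|^2/2)\Big(\E|h(\zeta)|^2+\E\|\nabla h(\zeta)\|^2_{\rm HS}\Big)^{1/2}\le C(1+|\zeta|)^{-3}.
\end{equation}

By Cauchy's formula on $|\zeta|=4R$, each Taylor coefficient of $h$ is a bounded $C^1$ function on $\mathfrak B$ with bounded derivative, and so belongs to $\mathbb D^{1,2}$. Parseval's identity and \eqref{e:decay} then give $h\in\mathbb D^{1,2}(\cH)$.

Set $h_b:=\tau_b^{-1}h(\tau_bF)$, so that $\delta(h_b)=\delta(h)\circ\tau_b$. The field $h_b$ satisfies \eqref{e:decay} with $|\zeta-b|$ on the right-hand side. By \eqref{e:mall} and Minkowski's inequality,
\begin{equation}\label{e:fisher}
\E\Big(\sum_{b\in\mathcal B}\delta(h_b)\Big)^2\le C\int_\C\Big(\sum_{b\in\mathcal B}(1+|\zeta-b|)^{-3}\Big)^2\dd\zeta\le C'|\mathcal B|.
\end{equation}
In the last step we used that the inner sum is uniformly bounded, because $\mathcal B$ is $6R$-separated, and that each of its terms is integrable.

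\step{4} {\it Correlation with $S-U$.} We have $h=\tilde\chi h$, and $\nabla\tilde\chi=0$ wherever $h\ne0$. Thus $\delta(h)=\tilde\chi\delta(h)$, and $\delta(h)$ vanishes outside $\{F\in\cO\}$. On that event, for small real $\varepsilon$, the factorization of $F+\varepsilon h$ is $(P+\varepsilon tw)G$. So the derivative of $G$ along $h$ is zero, and that of $Z$ is $wV$.

Apply \eqref{e:mall} to $\Psi=\tilde\chi f(G(\zeta_1),\dots,G(\zeta_k))$, where $f$ is a test function and $|\zeta_i|=4R$. This gives $\E[f(G(\zeta_1),\dots,G(\zeta_k))\delta(h)]=0$. Countably many such values determine $G$, so a monotone class argument yields
\begin{equation}\label{e:orth}
\E[f(G)\delta(h)]=0\qquad\text{for every bounded measurable }f.
\end{equation}
Next take $\Psi=\tilde\chi f(Z)$. By \eqref{e:kr},
$$\E[f(Z)\delta(h)]=\E[w\,(Vf)(Z)]=\int\omega\,Vf\dd Z=-\int f\operatorname{div}(\omega V)\dd Z.$$
The two ends are finite signed measures evaluated at $f$. The identity thus extends to bounded Borel $f$, and $\E[\Phi(Z)\delta(h)]=\kappa$.

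Let $U$ be a bounded function of $\eta^\circ$, and suppose that $0\in\mathcal B$. On $\{F\in\cO\}$ the sites $a_1,a_2,a_3$ are active and contribute $\Phi(Z)$ to $S$. On the same event, $\eta^\circ$ and all other $\Phi_a$ are determined by the zeros of $G$. By \eqref{e:orth}, $\E[(S-U)\delta(h)]=\kappa$. Applying this to $\tau_bF$ gives $\E[(S-U)\delta(h_b)]=\kappa$ for every $b\in\mathcal B$, with no restriction on $\mathcal B$. Finally, by \eqref{e:fisher} and the Cauchy--Schwarz inequality,
$$\kappa^2|\mathcal B|^2\le C'|\mathcal B|\;\E(S-U)^2,$$
which is \eqref{e:goal}. \qed

\section{Applications to geometric functionals}\label{s:appl}

\subsection{The dichotomy --- proof of Theorem \ref{t:dich}}

Let $r$ be as in \eqref{e:add}, and let $m\ge1$, $r_0>0$ and $R>r+r_0$. Take for $\cY$ all $m$-tuples of distinct points of $B(0,R-r)\setminus\overline D$, and let $\varphi(x,Y)=H(\{x\}\cup Y)$. By \eqref{e:add}, $H$ carries this pattern.

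Suppose that \eqref{e:vol} fails. By Theorem \ref{t:lower}, none of these patterns is flexible in the determinantal case, and none is curved in the GEF case. We use translation invariance and let $R\to\infty$. For a.e.\ $Y$, the function $x\mapsto H(\{x\}\cup Y)$ is then a.e.\ constant (resp.\ affine) on every ball with rational centre and radius whose closure avoids $Y$.

If $d\ge2$, then $\R^d\setminus Y$ is connected, so this function agrees a.e.\ with a single affine function. It equals $H(Y)+H(\{0\})$ when $x$ is far from $Y$, hence for a.e.\ $x$. Induction on the number of points gives $H(Y)=H(\{0\})|Y|$ a.e.

If $d=1$, we are in the determinantal case. All first distributional derivatives of $H$ vanish on the connected set $\{x_1<\dots<x_n\}$, so $H$ is a.e.\ constant there. Taking the points far apart identifies the constant as $nH(\{0\})$. \qed

\subsection{Asymptotic normality --- proof of Theorem \ref{t:clt}}\label{ss:clt}

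We approximate $H$ by sums over blocks, as Trinh \cite{Tr} does for Poisson input, and then apply Newman's argument \cite{Ne}. Negative association was used to prove central limit theorems for determinantal processes in \cite{PDL}.

\step{1} {\it Reduction to bounded block functionals.} For $\ell>0$ and a function $f$ of configurations in $W_\ell$, put
$$S_L(f):=\sum_{a\in\ell\mathbb Z^d:\ a+W_\ell\subset W_L}f\big((\eta-a)\cap W_\ell\big).$$
Let $\Delta$ be the limit of $\Delta(W)$. Lemma \ref{l:poinc} and the Campbell formula give
$$\limsup_{L\to\infty}L^{-d}\Var\big(H(\eta\cap W_L)-S_L(H)\big)\le\frac\rho{\ell^d}\int_{W_\ell}\E_0\big(\Delta-\Delta(W_\ell-x)\big)^2\dd x.$$
Here the points within distance $\sqrt L$ of $\partial W_L$ contribute $o(L^d)$, by the $L^2$ bound. By weak stabilization, the right-hand side tends to zero as $\ell\to\infty$.

Fix $\ell$, and let $H_M$ be the truncation of $H$ at $\pm M$. Removing a point changes $H-H_M$ by no more than it changes $H$, and $H-H_M\to0$ pointwise. By Lemma \ref{l:poinc} and dominated convergence, $\sup_LL^{-d}\Var S_L(H-H_M)\to0$ as $M\to\infty$.

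Thus the centred and normalized functional is, for large $L$, arbitrarily close in $L^2$ to the centred and normalized sum $S_L(f)$ for some bounded $f$. Convergence of variances and asymptotic normality pass through such approximations. It remains to prove them for $S_L(f)$ with $|f|\le M$.

\step{2} {\it Bounded block functionals.} The process $\eta$ is negatively associated \cite{Gh,Ly}: increasing square-integrable functions of its restrictions to disjoint sets have non-positive covariance. Let $T,T'$ be bounded real functions of the restrictions to disjoint bounded sets $Q,Q'$. Suppose that they change by at most $\alpha$ when a point is added. Then $\alpha N_Q\pm T$ and $\alpha N_{Q'}\pm T'$ are increasing. Adding the resulting inequalities in pairs gives
\begin{equation}\label{e:cov}
|\Cov(T,T')|\le-\alpha^2\Cov(N_Q,N_{Q'})=\alpha^2\int_Q\int_{Q'}|K(x,y)|^2\dd x\dd y.
\end{equation}
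The function $|K(x,y)|^2$ depends only on $x-y$, and is integrable in this variable because $K^2\le K$. The covariances of the terms of $S_L(f)$ are therefore summable, and $L^{-d}\Var S_L(f)$ converges to some $\sigma_f^2$.

Group the blocks into cubes of side $k\ell$. Let $T_1,\dots,T_n$ be the centred sums over those cubes that lie in $W_L$. For fixed $k$, the sum over the remaining blocks has variance $O(L^{d-1})$. Put $s=uL^{-d/2}$ with $u\in\R$. Split off one cube at a time, and apply \eqref{e:cov} to real and imaginary parts with $\alpha=2M|s|$. This gives
$$\Big|\E e^{is\sum_jT_j}-\big(\E e^{isT_1}\big)^n\Big|\le\frac{16M^2u^2}{(k\ell)^d}\int_{W_{k\ell}}\int_{W_{k\ell}^c}|K(x,y)|^2\dd x\dd y.$$
The right-hand side tends to zero as $k\to\infty$. By the classical central limit theorem, $(\E e^{isT_1})^n$ converges to $\exp(-\frac12u^2(k\ell)^{-d}\Var T_1)$ as $L\to\infty$. Since $(k\ell)^{-d}\Var T_1\to\sigma_f^2$, asymptotic normality follows. The last assertion of the theorem is Theorem \ref{t:lower}(i). \qed

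\subsection{Examples --- proof of Corollary \ref{c:ex}}

\underline{\it Finite-range statistics.} The lower bound is Theorem \ref{t:dich}. The variable $\Delta(W)$ does not depend on $W$ once $W\supset\overline{B(0,2r)}$. It is bounded by $C_1^{\,n}$, where $n$ is the number of points in this ball. For determinantal $\eta$ the $k$-point correlation function is at most $\rho^k$, so $n$ has all exponential moments under $\mathbb P_0$. Hence $H$ is weakly stabilizing.

\medskip\noindent\underline{\it Betti numbers.} The functional $\beta_k^r$ satisfies \eqref{e:add} with range $2r$. By the nerve theorem it is a Betti number of the \v Cech complex, so it is bounded on $n$-point sets. For $k=0$, it equals one both on a singleton and on two close points. For $1\le k\le d-1$, it vanishes on a singleton. It equals one on the vertex set of a regular $(k+1)$-simplex of circumradius slightly larger than $r$, and on all small perturbations of that set. In both cases Theorem \ref{t:dich} gives \eqref{e:vol}.

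Weak stabilization follows from the deterministic argument of \cite{HST,YSA}. In terms of the boundary maps, $\beta_k$ is the number of $k$-simplices minus $\operatorname{rank}\partial_k+\operatorname{rank}\partial_{k+1}$. Once $W\supset\overline{B(0,2r)}$, the set of simplices containing $0$ is fixed. The increase of each rank caused by these simplices is a non-negative integer, and is non-increasing in $W$. So $\Delta(W)$ is eventually constant. It is also bounded by $3\cdot2^n$, with $n$ as above, which gives convergence in $L^2(\mathbb P_0)$.

\medskip\noindent\underline{\it Nearest neighbour graphs.} Ties are broken lexicographically. Take $R=20$ and $r_0=1/10$. Let $Y=Y_0\cup\Sigma$, where $Y_0$ consists of $k$ points of $B(0,1)\setminus\overline D$ with positive first coordinate. Let $\Sigma$ be a finite subset of $\{9.9<|y|<10.1\}$ such that every point of the closure of this shell is at distance less than one from at least $k+1$ points of $\Sigma$. These conditions are open.

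Whatever the configuration outside $B$, and for every $x\in D$, the set $\{x\}\cup Y_0$ spans a complete component of the graph, and no other edge depends on $x$. The total length therefore carries a pattern with $\varphi(x,Y)=\sum_{y\in Y_0}|x-y|$. This pattern is flexible for all $d$ and curved for $d\ge2$.

\medskip\noindent\underline{\it Minimal spanning tree.} Take $R=2$ and $r_0=1/100$. Start from a point $y_0$ with $|y_0|=1/4$ and a finite $1/100$-dense subset $\Sigma$ of the unit sphere. Let $\cY$ consist of the sufficiently small perturbations of $\{y_0\}\cup\Sigma$. Since $d\ge2$, the set $\{x\}\cup Y$ is connected by edges shorter than $0.8$, among which only $xy_0$ contains $x$.

An edge from $x$ to $\Sigma$ is longer than $0.9$. An edge from $x$ to a point $w\notin B$ is longer than $0.9$, and longer than the shortest edge from $w$ to $\Sigma$. In either case it is the strictly longest edge of a cycle. Hence $x$ is a leaf attached to $y_0$ in every minimal spanning tree. The length thus carries the curved pattern $\varphi(x,Y)=|x-y_0|$, and Theorem \ref{t:lower} applies. \qed

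\begin{thebibliography}{99}
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. {\it Ann. of Math.} 199, 2024.
\bibitem{AB} F. Avram and D. Bertsimas. On central limit theorems in geometrical probability. {\it Ann. Appl. Probab.} 3, 1993.
\bibitem{AW} J.-M. Aza\"is and M. Wschebor. {\it Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{BPY} C. Bhattacharjee, G. Peccati and D. Yogeshwaran. Spectra of Poisson functionals and applications in continuum percolation. arXiv preprint, 2024.
\bibitem{BYY} B. B{\l}aszczyszyn, D. Yogeshwaran and J. E. Yukich. Limit theory for geometric statistics of point processes having fast decay of correlations. {\it Ann. Probab.} 47, 2019.
\bibitem{FoHo} P. J. Forrester and G. Honner. Exact statistical properties of the zeros of complex random polynomials. {\it J. Phys. A} 32, 1999.
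\bibitem{FH} F. Frommer and M. Hanke. (Non-)hyperuniformity of second order statistics of point processes. arXiv:2607.00587, 2026.
\bibitem{GPS} C. Garban, G. Pete and O. Schramm. The Fourier spectrum of critical percolation. {\it Acta Math.} 205, 2010.
\bibitem{Gh} S. Ghosh. Determinantal processes and completeness of random exponentials: the critical case. {\it Probab. Theory Related Fields} 163, 2015.
\bibitem{GP} S. Ghosh and Y. Peres. Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. {\it Duke Math. J.} 166, 2017.
\bibitem{HST} Y. Hiraoka, T. Shirai and K. D. Trinh. Limit theorems for persistence diagrams. {\it Ann. Appl. Probab.} 28, 2018.
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag. Determinantal processes and independence. {\it Probab. Surv.} 3, 2006.
\bibitem{KY} M. Krishnapur and D. Yogeshwaran. Stationary random measures: covariance asymptotics, variance bounds and central limit theorems. arXiv preprint, 2024.
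\bibitem{LPS} G. Last, G. Peccati and M. Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. {\it Probab. Theory Related Fields} 165, 2016.
\bibitem{Ly} R. Lyons. Determinantal probability: basic properties and conjectures. {\it Proc. ICM Seoul}, Vol. IV, 2014.
\bibitem{Ma} O. Macchi. The coincidence approach to stochastic point processes. {\it Adv. Appl. Probab.} 7, 1975.
\bibitem{Ne} C. M. Newman. Normal fluctuations and the FKG inequalities. {\it Comm. Math. Phys.} 74, 1980.
\bibitem{Nu} D. Nualart. {\it The Malliavin Calculus and Related Topics}, 2nd edition. Springer, 2006.
\bibitem{PY} M. D. Penrose and J. E. Yukich. Central limit theorems for some graphs in computational geometry. {\it Ann. Appl. Probab.} 11, 2001.
\bibitem{PS} L. Pitaevskii and S. Stringari. Uncertainty principle, quantum fluctuations, and broken symmetries. {\it J. Low Temp. Phys.} 85, 1991.
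\bibitem{PDL} A. Poinas, B. Delyon and F. Lavancier. Mixing properties and central limit theorem for associated point processes. {\it Bernoulli} 25, 2019.
\bibitem{Tr} K. D. Trinh. On central limit theorems in stochastic geometry for add-one cost stabilizing functionals. {\it Electron. Commun. Probab.} 24, 2019.
\bibitem{XY} A. Xia and J. E. Yukich. Normal approximation for statistics of Gibbsian input in geometric probability. {\it Adv. Appl. Probab.} 47, 2015.
\bibitem{YSA} D. Yogeshwaran, E. Subag and R. J. Adler. Random geometric complexes in the thermodynamic regime. {\it Probab. Theory Related Fields} 167, 2017.
\end{thebibliography}

\end{document}
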